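# Leaves with nonnegative Ricci curvature: finiteness in codimension one, counterexamples in high codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotov proved that if all leaves of a codimension-one $C^2$ foliation of a closed manifold have $\mathrm{Ric}\ge0$, then their fundamental groups are finitely generated and virtually abelian. We prove this for a single leaf with $\mathrm{Ric}\ge0$ in any compact codimension-one lamination, with no transverse differentiability. For $C^2$ foliations we also describe the universal cover of such a leaf and prove that the leaf has finite topological type. Finally, we show that the foliated Milnor conjecture is false for $C^\infty$ foliations of high codimension.

## 1. Introduction

### Known results

Milnor [Mi] conjectured that a complete manifold with $\mathrm{Ric}\ge0$ has finitely generated fundamental group. This is true in dimension at most 3 [Liu]. It was disproved by Bruè, Naber and Semola in dimensions at least 6 [BNS1, BNS2], and by Wu and Yan in dimensions 4 and 5 [WY].

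For foliations of any codimension whose leaves have $\mathrm{Ric}\ge 0$, Adams–Freire [AF] and Adams–Stuck [AS] proved that generic leaves are products of a compact manifold and a Euclidean space. Here "generic" refers to a finite invariant measure or to a minimal set.

The best result I know that covers every leaf is Bolotov's [Bo]: *if all leaves of a codimension-one $C^2$ foliation of a closed manifold have $\mathrm{Ric}\ge0$, then every leaf has finitely generated, virtually abelian fundamental group.* His proof uses both hypotheses, "all leaves" and "$C^2$", to show that the foliation is almost without holonomy.

### New results

A *codimension-one lamination* is a compact subset $\Lambda$ of a smooth $(n+1)$-manifold, partitioned into leaves, whose plaques in suitable smooth coordinates are disjoint graphs $y=u(x,t)$. Here $t$ ranges over a closed subset of an interval, and $u$ and all its $x$-derivatives are continuous. The leaves carry Riemannian metrics with the same regularity, for example those induced by an ambient metric. Thus leaves are always smooth, and "$C^2$" refers to the holonomy maps.

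**Theorem A.** *Let $L$ be a leaf of a codimension-one lamination. If $\mathrm{Ric}_L\ge0$, then $\pi_1(L)$ is finitely generated and virtually abelian.*

Nothing is assumed about the other leaves, and the holonomy is only continuous. In particular $\overline L$ may contain exceptional minimal sets.

**Theorem B.** *Let $L$ be a leaf of a codimension-one $C^2$ foliation of a closed manifold, with $\mathrm{Ric}_L\ge0$. Then:*

1. *The universal cover $\widetilde L$ is isometric to $N\times\mathbb R^k$, where either $N$ is compact, or $N$ has linear volume growth and lies within bounded distance of a ray.*
2. *$L$ is diffeomorphic to the interior of a compact manifold with possibly empty boundary. All its homology and homotopy groups are finitely generated.*

To my knowledge these conclusions are new even under Bolotov's hypotheses. The planes of a Reeb component illustrate the second alternative in (1).

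**Theorem C.** *There is $q_0$ such that, for all $n\ge6$ and $q\ge q_0$, some closed Riemannian manifold has a $C^\infty$ foliation of dimension $n$ and codimension $q$ with the following properties. Every leaf has $\mathrm{Ric}\ge0$. The leaves in a nonempty open saturated set have fundamental group $\mathbb Q/\mathbb Z$. All other leaves are flat.*

So Bolotov's theorem needs a restriction on the codimension. It was known that every manifold of bounded geometry is a leaf of an abstract compact foliated space [AB]. Theorem C requires a smooth ambient manifold and curvature control on all leaves, which come from a new realization result, Proposition 5.

I do not settle the intermediate codimensions, leaf dimensions 4 and 5 in Theorem C, or whether Theorem B(2) holds below class $C^2$.

## 2. Preliminaries

In Sections 2–4, $L$ is an $n$-dimensional leaf of $\Lambda$ with $\mathrm{Ric}\ge0$, and $L_x$ denotes the leaf through $x$. Leaves are complete and have bounded geometry. All leaves in $\overline L$ have $\mathrm{Ric}\ge0$ by continuity. By the splitting theorem [CG], for $x\in\overline L$ we can write
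$$\widetilde L_x=N_x\times\mathbb R^{k(x)},$$
where $N_x$ contains no line. Every line of $\widetilde L_x$ is tangent to the Euclidean factor.

We use the standard local form of Reeb stability (see [CaC]).

**(S)** *If $x_j\to x$ and $U\ni\tilde x$ is a relatively compact domain in $\widetilde L_x$, then for large $j$ there are local diffeomorphisms $\psi_j:(U,\tilde x)\to(\widetilde L_{x_j},\tilde x_j)$ with $\psi_j^*g\to g$ smoothly.*

The first lemma is a variant of the argument of [AS].

**Lemma 1.** *Let $x\in\overline L$. If $y\in\overline{L_x}$, then $k(y)\ge k(x)$. If $x$ lies in a minimal set, then $N_x$ is compact.*

*Proof.* In (S), pull back minimizing segments centered at $\tilde x_j$ whose lengths tend to infinity. They subconverge to a line, because a shortcut for the limit would be carried by $\psi_j$ to a shortcut. Applying this to $k(x)$ orthogonal lines proves the first claim.

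Hence $k$ is constant on a minimal set. If $N_x$ were noncompact, it would contain a ray. Take points going to infinity along this ray whose images converge to a point $y$ of the minimal set. The ray and the Euclidean factor give $k(x)+1$ orthogonal lines in $\widetilde L_y$, a contradiction. ∎

We also use the following consequence of Bieberbach's theorems [CG, Wo].

**(E)** *Let $F=(N\times\mathbb R^k)/\Gamma$ be a complete manifold, where $N$ is simply connected, contains no line, and has compact isometry group. Then $\Gamma$ preserves the splitting and projects with finite kernel to a discrete subgroup of $\mathrm{Isom}(\mathbb R^k)$. It preserves an affine subspace $E$, on which a finite-index subgroup $\mathbb Z^a\le\Gamma$ acts as a full lattice of translations.*

Call a connected, possibly incomplete Riemannian manifold $\Omega$ **thick** if there are points $p,x_i$, radii $r_i\to\infty$ and a constant $C$ such that
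$$\overline B(x_i,r_i)\text{ is compact}\qquad\text{and}\qquad d(p,x_i)\le Cr_i .$$
Thickness is preserved by bi-Lipschitz changes of metric and by passing to connected covers. It also passes from the domain of a local isometry to its connected target.

**Lemma 2.** *Let $F$ be a noncompact leaf in a minimal subset of $\overline L$. Every compact subset of $F$ lies in a compact set $C_F$ such that each component of $F\setminus C_F$ is thick and has finitely generated, virtually abelian fundamental group.*

*Proof.* By Lemma 1, (E) applies with $N$ compact. The distance from $N\times E$ descends to a proper function $\rho$ on $F$. Take $C_F=\{\rho\le R\}$ with $R$ large. Balls centered along a radial ray show that each component of $\{\rho>R\}$ is thick. Each component is homotopy equivalent to a component of $(N\times E\times S(E^\perp))/\Gamma$. This is a closed manifold with $\mathrm{Ric}\ge0$, so [CG] applies. ∎

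The next lemma adapts the volume counting of Anderson [An].

**Lemma 3.** *Let $f:\Omega\to L$ be a local isometry that is at most $\mu$-to-one, with $\Omega$ thick and $\mu<\infty$. Then $f_*\pi_1(\Omega)$ has finite index in $\pi_1(L)$.*

*Proof.* Let $\widehat L\to L$ be the corresponding cover, and let $\hat f:\Omega\to\widehat L$ lift $f$. Since $\overline B(x_i,r_i)$ is compact, $\hat f$ maps $B(x_i,r_i)$ onto $B(\hat f x_i,r_i)$. Therefore
$$\mathrm{vol}\,B(\hat fx_i,r_i)\le\mathrm{vol}\,B(x_i,r_i)\le\mu\,\mathrm{vol}\,B(fx_i,r_i).$$
Take $m$ distinct points over $f(p)$, all within some distance $D$ of $\hat f(p)$. Lifting paths from these points shows that every point of $B(fx_i,r_i)$ has at least $m$ preimages in $B(\hat fx_i,(2C+1)r_i+D)$. Bishop–Gromov comparison in $\widehat L$ gives $m\le\mu(2C+1+D/r_i)^n$. Letting $i\to\infty$ gives $m\le\mu(2C+1)^n$. ∎

## 3. Proof of Theorem A

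Passing to a double cover of a neighborhood of $\Lambda$ if necessary, we may assume that there is a smooth flow $\varphi_t$ transverse to $\Lambda$. By compactness, projection along short flow segments from one leaf to another is locally bi-Lipschitz with a uniform constant.

Choose a minimal set $Z\subset\overline L$. If $L\subset Z$, we are done by Lemma 1 and (E). So assume $L\cap Z=\emptyset$. It suffices to find $\Omega$ as in Lemma 3 with finitely generated, virtually abelian fundamental group.

### 3.1. The minimal set is not a compact leaf

This argument is modeled on Dippolito's description of complementary regions [Di]. For $z\in Z$ put
$$\ell(z)=\inf\{t>0:\varphi_t(z)\in Z\}\in[0,\infty].$$
The *gap* at $z$ is $\{\varphi_t(z):0<t<\ell(z)\}$. Choose $\varepsilon>0$ so that every flow segment of length $2\varepsilon$ meeting $\Lambda$ lies well inside a flow box in which the plaques are graphs.

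The set $\{\ell\ge\varepsilon\}$ lies in finitely many compact plaques. Otherwise it would contain a convergent sequence of points on distinct plaques of one box. These plaques would converge uniformly, and the lower of two late plaques would have $\ell<\varepsilon$.

For each of the finitely many leaves $F$ containing these plaques, choose a set $C_F$ as in Lemma 2 that contains them. For every other leaf $F\subset Z$, put $C_F=\emptyset$. The conclusion of Lemma 2 holds for these leaves too, by completeness and (E).

No plaque of $Z$ is transversely isolated. Otherwise its leaf would be open in $Z$, hence equal to $Z$, and compact. Since perfect sets are uncountable, a short transversal contains a point $z_0\in Z$ accumulated by $Z$ from both sides. The leaf $L$ meets this transversal in points tending to $z_0$. It therefore meets the gaps at infinitely many distinct points $z_j\to z_0$.

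Only finitely many $z_j$ lie in $\bigcup C_F$. Choose one that does not, and let $V$ be its component in $F\setminus C_F$, where $F$ is its leaf. On $V$ we have $\ell<\varepsilon$. In flow boxes one sees that $\ell$ is continuous on $V$, and that both $\ell=0$ and $\ell>0$ are open conditions. Hence $\ell>0$ on $V$.

Let $G$ be the union of the gaps over $V$; these gaps are pairwise disjoint. Over a small disc in $V$, the set $L\cap G$ is a disjoint union of graphs. So $L\cap G\to V$ is a covering map in the leaf topology, and it is uniformly locally bi-Lipschitz. Any component $\Omega$ of $L\cap G$ is therefore thick, and $\pi_1(\Omega)\le\pi_1(V)$. Lemma 3, applied to the inclusion, finishes this case.

### 3.2. The minimal set is a compact leaf $K$

Use the flow to form a collar $K\times(-\varepsilon,\varepsilon)$. We may assume that $L$ accumulates on $K$ from the positive side.

By [CG], $\widetilde K=P\times\mathbb R^a$ with $P$ compact and simply connected. A subgroup $\mathbb Z^a\le\pi_1(K)$ of finite index $\mu$ acts isometrically on $P$ and as a lattice on $\mathbb R^a$. We use linear coordinates in which its generators $e_i$ are the standard basis. Fix $o\in P\times\{0\}$, and identify the collar fiber at the image of $o$ with $(-\varepsilon,\varepsilon)$.

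A *lift* on a connected subset of $\widetilde K$ is a continuous map into a leaf, with image in the collar, whose projection to $K$ is the covering map. Two lifts that agree at one point coincide. On open sets, lifts are local diffeomorphisms with uniform local bi-Lipschitz constants.

The set $P\times[-2,2]^a$ is compact and simply connected. So for each small $s\ge0$ belonging to $\Lambda$, it has a lift $f_s$ with $f_s(o)=s$. The holonomy maps $h_{\pm i}(s)=f_s((\pm e_i)o)$ are continuous and increasing, and they fix $0$. For small $s$, uniqueness of lifts gives
$$f_s(e_ix)=f_{h_i(s)}(x)\tag{1}$$
wherever both sides are defined. Consequently $h_{-i}=h_i^{-1}$ and $h_ih_j=h_jh_i$ near $0$.

Choose a small $t>0$ belonging to $L$. Replacing some $e_i$ by $-e_i$, we may assume that $h_i(t)\le t$ for all $i$. By monotonicity, every $h_i$ maps $\Lambda\cap[0,t]$ into itself. Thus $t_\gamma=h_1^{\gamma_1}\cdots h_a^{\gamma_a}(t)$ is defined for every $\gamma\in\mathbb Z_{\ge0}^a$, and $h_i(t_\gamma)=t_{\gamma+e_i}$. Set
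$$f=f_{t_\gamma}\circ\gamma^{-1}\quad\text{on}\quad P\times(\gamma+[0,1]^a).\tag{2}$$
By (1), these formulas agree on cubes that share a facet. Any two cubes containing a point are joined, through facet-adjacent cubes containing that point, to the cube indexed by their coordinatewise maximum. Hence (2) defines a lift
$$f:D=P\times(0,\infty)^a\longrightarrow L .$$
We have $a\ge1$, since otherwise $L$ would be compact.

Let $S=\{\gamma\in\mathbb Z^a: f\circ\gamma=f\text{ on }D\cap\gamma^{-1}D\}$. Finite intersections of translates of $D$ are nonempty and connected. It follows that $S$ is a subgroup, and that $f(\gamma x)=f(x)$ at a single point already implies $\gamma\in S$.

So $f$ extends $S$-invariantly to $SD$ and descends to $\Omega=SD/S$. The descended map is at most $\mu$-to-one, because a $\pi_1(K)$-orbit consists of $\mu$ orbits of $\mathbb Z^a$. Any compact subset of $SD$ can be translated within $SD$, in the direction $(1,\dots,1)$, into $D$. Thus $SD$ is connected and simply connected, and $\pi_1(\Omega)=S\le\mathbb Z^a$. Finally, $\Omega$ is thick because $D$ is. Lemma 3 completes the proof of Theorem A. ∎

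## 4. Proof of Theorem B

Write $\widetilde L=N\times\mathbb R^k$, where $N$ contains no line. The main step is to prove
$$\mathrm{vol}\,B_N(p,r)\le Cr\qquad(r\ge1).\tag{3}$$
This concerns only $\widetilde L$, so we may again assume transverse orientability.

If $L$ lies in a minimal set, then $N$ is compact. An exceptional minimal set of a $C^2$ foliation contains a leaf of exponential growth [Sa, Pl], so Bishop's inequality excludes the case of §3.1. We may therefore assume that we are in the situation of §3.2. Below, $c$ and $C$ denote positive constants that may change from line to line.

### 4.1. Developing a half-space

Put $h=h_1\cdots h_a$ and $t_*=\lim_m h^m(t)$. Since $h^{m+1}(t)\le h_ih^m(t)\le h^m(t)$, each $h_i$ fixes $t_*$. We have $t_*<t$, for otherwise $S=\mathbb Z^a$ and $L$ would be compact. Also $h$ has no fixed point in $(t_*,t]$.

Extend $h$ to a $C^2$ diffeomorphism of $[t_*,\infty)$ fixing only $t_*$. Extend $h_i$ by the formula $h^{-m}h_ih^m$ with $m$ large. The theorem of Szekeres and Kopell (see [Ey]) says that the $C^1$ centralizer of such an $h$ is the flow of a $C^1$ vector field with time-one map $h$. Hence there is a homeomorphism $\tau:(t_*,t]\to[0,\infty)$ with
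$$\tau\circ h_i=\tau+c_i,\qquad c_i\ge0,\qquad \textstyle\sum c_i=1 .$$

Let $\phi(x)=\sum c_ix_i$. Define $t_\gamma=\tau^{-1}(\phi(\gamma))$ for all $\gamma\in\mathbb Z^a$ with $\phi(\gamma)\ge0$. Formula (2) now defines $f$ on a neighborhood of $H=P\times\{\phi\ge2\}$. Lift it to $\tilde f:H\to\widetilde L$.

Suppose $\tilde f(\gamma x)=\tilde f(x)$ for some $x$ and some $\gamma\in\mathbb Z^a$. Uniqueness of lifts gives $t_{\beta+\gamma}=t_\beta$ whenever $\phi(\beta)$ is large. Hence $\phi(\gamma)=0$ and $\tilde f\circ\gamma=\tilde f$. Let $S_0$ be the group of these $\gamma$. Then $\tilde f$ descends to
$$\sigma:\ H/S_0=Q\times\mathbb R^{b-1}\times[0,\infty)\longrightarrow\widetilde L,$$
where $Q=(P\times\mathrm{span}\,S_0)/S_0$ is closed and connected, and $b\ge1$. The map $\sigma$ is at most $\mu$-to-one and uniformly locally bi-Lipschitz. It has two further properties.

**Volume.** For every $x$ and every $r\ge1$,
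$$\mathrm{vol}\,B(\sigma x,r)\le Cr^b.\tag{4}$$
To see this, increase the last coordinate of $x$ by $r$ to get $x'$. By path lifting, $\sigma(B(x',r))$ contains $B(\sigma x',cr)$. So the latter ball has volume at most $Cr^b$, and Bishop–Gromov gives (4). In particular, $\mathrm{vol}\,B_N(p,r)\le Cr^{b-k}$.

**Recurrence.** Let $\Sigma=Q\times\mathbb R^{b-1}\times[0,1]$. If $y\in\Lambda$ is a limit of images of points of $\sigma(\Sigma)$, then
$$k(y)=k.\tag{5}$$
Indeed, these points are at bounded leafwise distance from points $t_{\gamma_j}$ with $\phi(\gamma_j)$ bounded. After passing to a subsequence, $L_y$ contains $t'=\lim t_{\gamma_j}\in(t_*,t]$. It then contains $\tau^{-1}(\tau(t')+\phi(\beta))$ for every $\beta\in\mathbb Z^a$ for which this is defined. Taking $\beta=(1,\dots,1)-\gamma_j$ shows that $\overline{L_y}$ contains $h(t)\in L$. Lemma 1 gives (5).

### 4.2. Proof of (3)

It suffices to show that $k\ge b-1$. Suppose that $k\le b-2$. We will produce an extra parallel vector field on a limit leaf, contradicting (5).

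Fix $x_0\in Q\times\{0\}\times\{0\}$. Let $\sigma_N$ be the $N$-component of $\sigma$, and take $p=\sigma_N(x_0)$. For a large integer $R$, put $\Sigma_R=Q\times[-R,R]^{b-1}\times[0,1]$.

Suppose $\sigma_N(\Sigma_R)\subset B_N(p,\epsilon R)$, where $1/R\le\epsilon\le1$. Then $\sigma$ maps $Q\times[-R,R]^{b-1}\times[0,\epsilon R]$ into the product of $B_N(p,C\epsilon R)$ and a Euclidean ball of radius $CR$. Comparing volumes gives $\epsilon R^b\le C\epsilon^{b-k}R^b$, which is false for small $\epsilon$. Fix such an $\epsilon$. Then $\sigma_N(\Sigma_R)\not\subset B_N(p,\epsilon R)$ for all large $R$.

By [CC, Theorem 6.33], there is a smooth cutoff $\chi$ on $N$ that equals $1$ at $p$, is supported in $B_N(p,\epsilon R)$, and satisfies $|\nabla\chi|\le C/R$ and $|\Delta\chi|\le C/R^2$. Put $u=R\chi$. Bochner's formula gives
$$\int_N|\nabla^2u|^2\le\int_N(\Delta u)^2\le CR^{b-k-2}.$$
Regard $u$ as a function on $\widetilde L$. Then $|\nabla u|\le C$, and
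$$\int_{\{d(\cdot,\,\sigma\Sigma_R)\le R\}}|\nabla^2u|^2\le CR^{b-2}.\tag{6}$$

The function $v=u\circ\sigma$ is uniformly Lipschitz and takes both values $R$ and $0$ on $\Sigma_R$. So each of the sets $\{v\ge2R/3\}$ and $\{v\le R/3\}$ has volume at least $cR^{b-1}$ in $\Sigma_R$. The $L^1$ Poincaré inequality on $\Sigma_R$ has constant at most $CR$, and it gives
$$\int_{\Sigma_R}|\nabla v|\ge cR^{b-1}.$$

Divide $\Sigma_R$ into $(2R)^{b-1}$ cells of the form $Q\times(\text{unit cube})$. Since $|\nabla v|$ is bounded, at least $cR^{b-1}$ cells satisfy $\int|\nabla v|\ge c$. Choose a point $y_\alpha$ in the image of each such cell. For a fixed $C_0$ we have
$$\int_{B(y_\alpha,C_0)}|\nabla u|\ge c.\tag{7}$$
By (4) and the multiplicity bound for $\sigma$, the balls $B(y_\alpha,r)$ have overlap at most $Cr^b$. Take $r=R^{1/(2b)}$. By (6), one of the chosen points, call it $y_R$, satisfies
$$\int_{B(y_R,r)}|\nabla^2u|^2\le Cr^b/R=CR^{-1/2}.\tag{8}$$

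Let $R\to\infty$ along a sequence for which the images of $y_R$ converge to some $y\in\Lambda$. Use (S) to pull back $u$ and the $k$ Euclidean coordinates, each normalized to vanish at $y_R$. These functions are bounded in $W^{2,2}_{\rm loc}$, so they subconverge in $W^{1,2}_{\rm loc}(\widetilde L_y)$.

By (8), all the limits have zero Hessian. The limits of the coordinates have orthonormal gradients. The gradient of the limit of $u$ is orthogonal to these, and it is nonzero by (7). Thus $k(y)\ge k+1$, contradicting (5). This proves (3).

### 4.3. Finite topological type

The next lemma is an equivariant version of familiar finiteness arguments [AG, SW].

**Lemma 4.** *Let $N$ be complete and noncompact, with $\mathrm{Ric}\ge0$, bounded geometry and no line, and suppose that (3) holds. Then $N$ lies within bounded distance of each ray, and $G=\mathrm{Isom}(N)$ is compact. Moreover, $N$ has a smooth, proper, $G$-invariant function $F\ge0$ with compact critical set.*

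*Proof.* By Bishop–Gromov and (3),
$$\mathrm{vol}\big(B(p,r+1)\setminus B(p,r)\big)\le\big((1+1/r)^{\dim N}-1\big)Cr\le C'.$$
Hence $\mathrm{vol}\,B(x,r)\le Cr$ uniformly in $x$, for $r\ge1$.

Let $\gamma$ be a ray, and suppose that $d(\cdot,\gamma)$ is unbounded. Since $N$ has no line, it has one end. So there are points $x_j$ with $d(x_j,\gamma)=j$ and $d(x_j,\gamma(0))\ge2j$. Their nearest points $\gamma(t_j)$ go to infinity. A smooth limit of $(N,\gamma(t_j))$ splits as $\mathbb R\times N'$, and it contains points arbitrarily far from the limiting line. So $N'$ is noncompact, and the limit has at least quadratic volume growth. This contradicts the uniform linear bound.

If $g_jp\to\infty$ with $g_j\in G$, it now follows that the rays $g_j^{-1}\gamma$ subconverge to a line. So $G$ is compact.

Put $\rho=d(Gp,\cdot)$, and choose a ray with $\rho(\gamma(t))=t$. For any $x_j\to\infty$, this ray gives a line in a smooth limit $\mathbb R\times N'$ of $(N,x_j)$. The limit of $\rho-\rho(x_j)$ is 1-Lipschitz and equals the $\mathbb R$-coordinate plus a constant on that line, hence everywhere. So the terminal velocities of all minimizing geodesics from $Gp$ to $x_j$ converge to the same vector.

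A partition of unity now gives a smooth vector field $X$ whose inner product with every such terminal velocity exceeds $1/2$, outside a compact set. By averaging we make $X$ invariant under $G$. Mollify $\rho$ to a function $F\ge 0$ with $|F-\rho|\le1$ and $XF>0$ outside a compact set. Averaging $F$ over $G$ preserves these properties. ∎

This proves Theorem B(1). For (2), take $F$ from Lemma 4, or $F=0$ if $N$ is compact, and apply (E) to the original leaf $L$. The function $F+d(\cdot,E)^2$ on $N\times\mathbb R^k$ descends to a proper function on $L$ with compact critical set. Hence $L$ is the interior of a compact manifold, and the same holds for $N$. Since $N$ is simply connected, Serre's finiteness theorem shows that $\pi_i(L)=\pi_i(N)$ is finitely generated for $i\ge2$. ∎

## 5. Realizing manifolds with conical necks as leaves

Say that a Riemannian manifold **has conical necks** if it is exhausted by compact connected domains whose boundaries $\Sigma_j$ are connected and have disjoint neighborhoods isometric to annuli in cones $dr^2+r^2h_j$, with $r$ increasing outward.

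To **stretch** a neck by $\lambda\ge1$, cut it at some $r=r_0$, multiply all lengths in the outer part by $\lambda$, and insert the cone annulus $r_0\le r\le\lambda r_0$. We may stretch all necks at once. Stretching preserves the diffeomorphism type and the condition $\mathrm{Ric}\ge0$.

**Proposition 5.** *For each $n$ there is a closed manifold $M$ with the following property. Every $n$-manifold with conical necks has a complete stretching $L$ such that, for some $C^\infty$ foliation and Riemannian metric on $M$, the leaves in a nonempty open saturated set are homothetic to $L$, and all other leaves are flat.*

*Proof.* **Step 1: an isometric immersion that is conical on the necks.** By Nash's theorem [Na], followed by an isometric immersion of Euclidean space onto a Clifford torus, there is $d=d(n)$ with the following property. Every compact Riemannian manifold of dimension at most $n$, possibly with boundary, immerses isometrically in the unit sphere $S^{d-1}$. Choose immersions $w_j:\Sigma_j\to S^{d-1}$ inducing $4h_j$.

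Cut the manifold in the middle of each neck, and let $W$ be one of the compact pieces. After a preliminary stretching, the necks are long enough for the following choices:

- a function $\psi>0$ on $W$ with $|d\psi|<1$, constant outside the necks, and equal to $r/2$ on long collars of $\partial W$;
- a function $\eta(r)\in[0,1]$ supported in these collars, equal to $1$ on long subcollars;
- a function $\theta(r)$ supported in the interior of $\{\eta=1\}$, equal to $\pi/2$ near $\partial W$, with $|r\theta'|<1$.

Let $u:W\to S^{d-1}$ induce the positive definite metric $\psi^{-2}(g-d\psi^2-\frac14\eta^2dr^2)$. Let $F$ be constant off the collars, and on them let it be a function of $r$ with
$$F'=\Big(\tfrac34\sin^2\theta+\tfrac14\eta^2\cos^2\theta-\tfrac14r^2\theta'^2\Big)^{1/2}.$$
This is smooth: the radicand is positive where $\eta=1$, and $F'=\eta/2$ off the support of $\theta$. Put $m=2d+1$ and
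$$\iota=(\psi\cos\theta\;u,\ \psi\sin\theta\;w_j,\ F):W\to\mathbb R^m .$$
The induced metric is
$$d\psi^2+\psi^2d\theta^2+\cos^2\theta\,\big(g-d\psi^2-\tfrac14\eta^2dr^2\big)+\sin^2\theta\;r^2h_j+dF^2=g .$$
Near $\partial W$, the map $\iota$ equals $r\,(0,\frac12w_j,\frac{\sqrt3}2)$ up to a translation. So, after translations, the pieces fit together to a global isometric immersion $\iota$.

Let $\mathbb G$ be the Grassmannian of $n$-planes in $\mathbb R^m$. The Gauss map $\Pi:L\to\mathbb G$ of $\iota$ is independent of $r$ on a subannulus $A_j$ of each neck. We shrink the $A_j$ as needed below.

**Step 2: a product tube.** Choose a smooth proper function $s:L\to[1,\infty)$ such that $s=\log r+\text{const}$ on $A_j$, and $A_j=s^{-1}(I_j)$ for an increasing sequence of disjoint intervals $I_j$. By general position there is a bounded map $\beta:L\to\mathbb R^{2n+1}$, independent of $r$ on each $A_j$, such that $(\beta,s)$ is an embedding. Let $\nu'$ be the normal bundle of this embedding.

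Let $\mathcal T\to\mathbb G$ be the tautological bundle, and let $\nu$ be the normal bundle of a Euclidean embedding of $\mathbb G$. Let $\mathcal E$ be the total space of $\nu\oplus\mathcal T$, with projection $\kappa$ to $\mathbb G$. Using the zero section, we obtain a proper embedding
$$(\Pi,\beta,s):L\to\mathcal E\times\mathbb R^{2n+1}\times(0,\infty).$$
Its normal bundle is isomorphic to $\Pi^*(T\mathbb G\oplus\nu)\oplus TL\oplus\nu'$, which is trivial.

Choose a normal framing that is independent of $r$ on the $A_j$. Apply the normal exponential map of a product metric, with a small radius function that is constant on each $A_j$. This gives an open embedding $\Phi(x,t)$, defined for $x\in L$ and $|t|<2$. If the tube is thin enough, then:

- $\Phi$ is proper on $\{|t|\le1\}$, and its image lies in $(\text{compact set})\times[\frac12,\infty)$;
- over each $I_j$, the parametrized tube is invariant under translation in $s$;
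- there is a smooth $R(x,t)\in SO(m)$ carrying the plane $\kappa(\Phi(x,t))$ to $\Pi(x)$, and $R$ is independent of $r$ on the $A_j$.

For the last item, take $R$ to be a fixed smooth function of a pair of nearby planes.

All these data extend to any further stretching in the $A_j$. Stretching by $\lambda$ inserts an interval of length $\log\lambda$ into $I_j$. Beyond that interval, it translates the tube by $\log\lambda$ in $s$ and multiplies $d\iota$ by $\lambda$.

**Step 3: compactification.** Choose a smooth function $\chi(t)\ge0$ that is positive exactly for $|t|<1$. For $y=\Phi(x,t)$ and $v\in\kappa(y)$, put $X=d\iota^{-1}(R(x,t)v)\in T_xL$ and
$$\xi_y(v)=\chi(t)\,\partial_x\Phi(X),\qquad \omega_y(v)=\chi(t)\,R^{-1}\partial_xR(X)\in\mathfrak{so}(m).$$
Extended by zero, $\zeta=(\xi,\omega)$ is a smooth bundle map over $\mathcal E\times\mathbb R^{2n+1}\times(0,\infty)$.

Over $I_j$, the section $e^s\zeta$ is independent of $s$. Away from the necks, stretching only translates it. So its $C^j$ norm between the midpoints of $I_j$ and $I_{j+1}$ has a bound $C_j\ge1$ that does not depend on further stretching.

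Now stretch so that each neck has length at least $1$ and the midpoint of $I_j$ exceeds $2\log C_j$. Then $L$ is complete, and every derivative of $\zeta$ is $O(e^{-s/2})$ as $s\to\infty$.

Let $\overline{\mathcal E}\to\mathbb G$ be the fiberwise one-point compactification of $\mathcal E$, and put $Y=\overline{\mathcal E}\times S^{2n+2}$. The map $\kappa$ extends to $Y$. Embed $\mathbb R^{2n+1}\times(0,\infty)$ in $\mathbb R^{2n+2}\subset S^{2n+2}$ by $(z,s)\mapsto(z,1/s)$. This change of variable multiplies derivatives only by powers of $s$. Hence $\zeta$ extends by zero to a $C^\infty$ bundle map over $Y$.

**Step 4: the foliation.** On $M=Y\times SO(m)\times(\mathbb R^m/\mathbb Z^m)$, define the smooth rank-$n$ distribution
$$\mathcal D_{(y,A,z)}=\{(\xi_y(v),\,A\omega_y(v),\,Av):v\in\kappa(y)\}.$$
Give $\mathcal D$ the metric $|v|^2$, and extend this to a Riemannian metric on $M$.

If $y\notin\Phi(L\times\{|t|<1\})$, then $\zeta_y=0$. The affine planes parallel to $A\kappa(y)$ in the torus over $(y,A)$ are then complete flat integral manifolds.

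Through every other point passes the image of a map
$$x\longmapsto\big(\Phi(x,t),\ A_0R(x,t),\ z_0+\chi(t)^{-1}A_0\,\iota(x)\big),$$
with $t$, $A_0$ and $z_0$ fixed. This is an injective immersion of $L$. Its derivative on $\chi(t)X$ is $(\xi(v),A_0R\,\omega(v),A_0Rv)$. So it is an integral manifold, with the complete induced metric $\chi(t)^{-2}g$.

Thus $\mathcal D$ is integrable. By completeness, the integral manifolds just described are entire leaves. ∎

## 6. Proof of Theorem C

It remains to prove the following.

**Proposition 6.** *There is a 6-manifold with $\mathrm{Ric}\ge0$, conical necks, and fundamental group $\mathbb Q/\mathbb Z$.*

The scheme of alternately extending and untwisting a cyclic action is due to Bruè, Naber and Semola [BNS1, BNS2]. Since we need exactly conical necks, we give a complete construction.

### 6.1. Modifying ends

Let $g_3$ and $g_2$ be the unit round metrics on $S^3$ and $S^2$. For a metric $h$ on $S^3\times S^2$ and $0<a<1$, consider the following types of end, up to translation of $r$:
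$$\mathsf Q(h):\ dr^2+r\,h,\qquad \mathsf P(a):\ dr^2+\delta^2g_3+a^2r^2g_2\quad(\text{for some }\delta>0).$$
Write $A\rightsquigarrow B$ if an end of type $A$ can be modified arbitrarily far out, keeping $\mathrm{Ric}\ge0$, so that it eventually has type $B$.

**Lemma 7.**

1. *If $h_t$, $0\le t\le1$, is a smooth path of metrics with positive Ricci curvature, then $\mathsf Q(h_0)\rightsquigarrow\mathsf Q(h_1)$.*
2. *If $\mathrm{Ric}_h>0$, then $\mathsf Q(h)\rightsquigarrow\mathsf Q(h)$ by a modification that contains a conical annulus.*
3. *For all $a,a'\in(0,1)$, we have $\mathsf P(a')\rightsquigarrow\mathsf Q(g_3+g_2)\rightsquigarrow\mathsf P(a)$.*

*The modifications are invariant under all common isometries of the given cross-sectional metrics.*

*Proof.* (1) Use $dr^2+r\,h_{t(r)}$ with $t(r)=\vartheta(\epsilon\log(r/r_1))$, where $\vartheta$ is a fixed smooth step function that vanishes on $(-\infty,0]$. The shape operator of the slices is $\frac1{2r}I+O(\epsilon/r)$. For a unit vector $V$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
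$$\mathrm{Ric}(\partial_r,\partial_r)=\frac{5/4+O(\epsilon)}{r^2},\qquad \mathrm{Ric}(\partial_r,V)=O(\epsilon r^{-3/2}),\qquad \mathrm{Ric}(V,V)\ge\frac cr-\frac C{r^2}.$$
So the Ricci tensor is positive definite for small $\epsilon$ and large $r_1$.

(2) The metric $dr^2+w^2h$ has $\mathrm{Ric}\ge0$ if $w''\le0$ and $\mathrm{Ric}_h\ge4w'^2h$. Starting from $w=\sqrt r$ far out, solve $w''=-\lambda(r)w'^2/w$. Here $\lambda(r)\in[0,1]$ is smooth, equals $1$ at first, vanishes on an interval, and eventually equals $1$ again. Then $w'$ is positive and nonincreasing, $w$ is linear on that interval, and eventually $w=c\sqrt{r-r_2}$. Part (1) removes the constant $c$.

(3) The Ricci eigenvalues of $dr^2+f^2g_3+w^2g_2$ are
$$R_r=-3\frac{f''}f-2\frac{w''}w,$$
$$R_f=-\frac{f''}f+2\frac{1-f'^2}{f^2}-2\frac{f'w'}{fw},\qquad R_w=-\frac{w''}w+\frac{1-w'^2}{w^2}-3\frac{f'w'}{fw}.$$
Put $\alpha=rf'/f$ and $\beta=rw'/w$, and let a dot denote $d/d\log r$. Then
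$$r^2R_r=3(\alpha-\alpha^2-\dot\alpha)+2(\beta-\beta^2-\dot\beta).$$
So $R_r>0$ if $(\alpha,\beta)$ moves slowly along a segment in the convex region
$$\mathcal U=\{3(\alpha-\alpha^2)+2(\beta-\beta^2)>0\}.$$
Such a move takes a fixed amount of time in $\log r$. During it, $R_f$ and $R_w$ are positive, provided that $f/r$ and $w/r$ are small enough at the start.

Starting from $\mathsf P(a')$, keep $f$ constant and bend $w$ concavely to a square root, as in (2). After translating $r$, we have $(\alpha,\beta)=(0,\frac12)\in\mathcal U$. Far out, move to $(\frac12,\frac12)$ and apply (1). This gives $\mathsf Q(g_3+g_2)$.

For the second arrow, fix $a_1\in(a,1)$. Choose $0<\alpha_0<1/5$ with $4\alpha_0<a_1^{-2}-1$, and put $\beta_0=1+\alpha_0$. Then $(\alpha_0,\beta_0)\in\mathcal U$. Far out, move from $(\frac12,\frac12)$ to this point, and stay there until the increasing slope $w'$ reaches $a_1$. Meanwhile $f/r$ decreases, so $R_f>0$ even without its term $-f''/f$. Also
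$$r^2R_w=\beta_0^2(w'^{-2}-1)-4\alpha_0\beta_0>0 .$$

Now, within a very short interval, first cut $w''$ off to zero, and then decrease $f'$ monotonically to zero. The values of $f$, $w$ and $w'$ change arbitrarily little, so the formulas show that all three eigenvalues stay nonnegative. Finally, with $f$ constant, bend $w$ concavely to slope $a$. ∎

### 6.2. Untwisting

View $S^3$ as the unit quaternions and $S^2$ as the unit imaginary quaternions. For an integer $l\ge1$, let $z\in S^1\subset\mathbb C$ act by
$$z\cdot(x,y)=(zx,\ z^lyz^{-l}).\tag{9}$$

**Lemma 8** (cf. [BNS2]). *There is a diffeomorphism $\Psi$ of $S^3\times S^2$ carrying (9) to the action $(zx,y)$. Moreover, $g_3+g_2$ and $\Psi^*(g_3+g_2)$ are joined by a smooth path of metrics that have positive Ricci curvature and are invariant under (9).*

*Proof.* For $u,v\in\mathbb C$, put $\sigma(u+v\mathbf j)=(u^l+v^l\mathbf j)/|u^l+v^l\mathbf j|$. Then $\sigma(zx)=z^l\sigma(x)$. So $\Psi(x,y)=(x,\sigma(x)^{-1}y\sigma(x))$ has the required equivariance.

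Let $\omega=d\sigma\,\sigma^{-1}$ and
$$h_t=|dx|^2+\tau^2\,|dy-t[\omega,y]|^2,\qquad 0\le t\le1 .$$
These metrics are invariant, since $z^*\omega=z^l\omega z^{-l}$. They are connection metrics over the round $S^3$, with totally geodesic round fibers. Both base and fiber have positive Ricci curvature. The canonical variation formulas [Be, 9.59, 9.70] therefore give $\mathrm{Ric}_{h_t}>0$ for small $\tau$, uniformly in $t$.

We have $h_0=g_3+\tau^2g_2$ and $h_1=\Psi^*h_0$. Complete the path at both ends by rescaling the $S^2$ factor. ∎

### 6.3. Proof of Proposition 6

For $p\ge2$ we first construct a 3-manifold $X_p$. Give $\mathbb R^3$ a metric $dr^2+w^2g_2$, where $w$ is concave, equals $\sin r$ near $0$, and is eventually linear with slope $a'\in(0,1)$.

In the round region, choose $p$ small disjoint balls that are cyclically permuted by the rotation of order $p$ about the $\mathbf i$-axis. In polar coordinates on each ball, replace $\sin r$ by a concave function that agrees with it near the boundary and becomes linear further in, with slope $a\in(0,1)$. Continue this function to its zero, and delete the resulting cone point.

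The result $X_p$ is simply connected and nonnegatively curved. It has one outer conical end and $p$ conical tips, which are permuted by the isometric rotation.

Let $G_j\subset S^1$ be the cyclic group of order $k_j=(j+2)!$. We inductively construct complete manifolds $L_j$ with $\mathrm{Ric}\ge0$ and $\pi_1(L_j)=G_j$. The end of $L_j$ will be $\mathsf Q(g_3+g_2)/G_j$, with $G_j$ acting on $S^3$ only, and its inclusion will induce an isomorphism on $\pi_1$.

For $L_0$, take the product of $S^3/G_0$ with $\mathbb R^3$, carrying the metric above before the balls are modified, and apply Lemma 7(3).

Given $L_{j-1}$, put $p=k_j/k_{j-1}$ and $l=k_{j-1}/2$. Use Lemma 7(2) to insert a conical annulus in its end. Further out, use Lemma 7(3) to change the end to $\mathsf P(a)/G_{j-1}$, where $a$ is the slope at the tips of $X_p$. Let $\delta$ be the radius of the $S^3$ factor in this end.

Let $G_j$ act on $S^3_\delta\times X_p$ as in (9). This action is free. The subgroup $G_{j-1}$ acts trivially on $X_p$, and $G_j/G_{j-1}$ permutes the tips simply transitively. So
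$$V_j=(S^3_\delta\times X_p)/G_j$$
has a single tip, which is the product of $S^3_\delta/G_{j-1}$ with a cone tip of slope $a$.

Scale $X_p$ up until an annulus in this tip is isometric to an annulus in the end of $L_{j-1}$. Discard the part of $L_{j-1}$ beyond that annulus and the part of the tip inside it, and glue. By van Kampen's theorem the result has fundamental group $G_j$, carried isomorphically by its end. The inclusion of the truncated $L_{j-1}$ induces $G_{j-1}\hookrightarrow G_j$.

The new end is $\mathsf P(a')/G_j$ with the action (9). Lemmas 7(3), 8 and 7(1) change it to the required form. This defines $L_j$.

Each step leaves the previous conical annuli, and the compact regions they bound, unchanged. The union of these regions has $\mathrm{Ric}\ge0$, conical necks, and fundamental group $\bigcup G_j\cong\mathbb Q/\mathbb Z$. ∎

Propositions 5 and 6 prove Theorem C for $n=6$ in one codimension. For $n>6$, take the product with a linear foliation of the flat torus $T^{n-5}$ by copies of $\mathbb R^{n-6}$, which raises the codimension by one. To raise the codimension further, take the product with a torus foliated by points. ∎
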